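\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem*{hdefinition}{Heuristic definition}
\newtheorem*{htheorem}{Heuristic main theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Structural stability and Cartesian products of bifurcations\\ up to sparkling saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold conjectured that generic finite-parameter families of vector fields on $S^2$ are structurally stable. This fails from three parameters on, because of sparkling saddle connections. We prove that, for a large class of degeneracies and any number of parameters, there is no other obstruction. Let a generic family pass through a field $v_0$ whose singular points are elementary, with finitely many orbits joining saddles and semi-hyperbolic points. Then the bifurcations of singular points and limit cycles near $v_0$ are always structurally stable. If the connections of fields close to $v_0$ have bounded length, the bifurcations of the whole phase portrait are structurally stable. In both cases there are no moduli, all extensions of the family are trivial, and a disconnected large bifurcation support yields a Cartesian product.
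\end{abstract}

\section{Introduction}

In 1985 Arnold conjectured that generic families of vector fields on the two-sphere are structurally stable \cite{AAIS}. This is true for one parameter \cite{IS,GIS,St} and false for three \cite{IKS}. With more parameters even functional invariants appear \cite{IKS,GK}. All these invariants are read off from sparkling saddle connections, which wind more and more times around a vanished cycle or polycycle. This paper shows how much of the conjecture survives.

We begin with informal statements. The exact ones are in Section~\ref{s:def}.

\begin{hdefinition}
A vector field is \emph{admissible} if each singular point has a non-zero eigenvalue, no band of orbits runs from one semi-hyperbolic point to another, and there is no degeneracy of infinite codimension. It is \emph{sparkling} if nearby fields have arbitrarily long separatrix connections.
\end{hdefinition}

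\begin{htheorem}
Let a generic family, with any number of parameters, pass through an admissible field $v_0$. Then its bifurcations of singular points and limit cycles are structurally stable. If $v_0$ is not sparkling, so are its bifurcations of the whole phase portrait. In both cases extra parameters add nothing new, and a disconnected large bifurcation support gives a Cartesian product.
\end{htheorem}

Little is known about an arbitrary number of parameters. Goncharuk and Ilyashenko proved that a bifurcation is determined near its large bifurcation support, and remarked that they knew no other plausible general statement, even a conjectural one \cite{GI}. Bakiev and Ilyashenko \cite{BI} obtained a Cartesian product decomposition under the hypothesis of strong extension triviality. They expect such decompositions to fail for four parameters. Stability itself has been proved case by case; see \cite{Do} for a recent two-parameter class and \cite{Ro,KS} for polycycles of small codimension.

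The \emph{number} of limit cycles born from an elementary polycycle in a generic family is bounded \cite{IY2,Ka}. The preprint \cite{Gu} derives a bound for all generic families from the announced uniform bound in Hilbert's sixteenth problem. These bounds do not describe how the cycles depend on the parameters. For analytic fields with non-resonant saddles, o-minimality of the transition maps is proved in \cite{KRS}.

We follow the pattern of Thom--Mather theory: we stratify a neighborhood of $v_0$ so that transversal families are stable. Passages near singular points are given by explicit formulas, thanks to the normal forms of Ilyashenko and Yakovenko \cite{IY1}. Passages along regular orbits are arbitrary functions, and we replace them by interpolation polynomials. Interpolation was introduced in this subject by Grigoriev and Yakovenko \cite{GY}. Grigoriev used it to stratify sets defined by generic smooth functions \cite{Gr}, and Kaloshin used Thom's regularity condition to count cycles \cite{Ka}. What we need in addition is a regular stratification of the \emph{parameter space}, onto which the set of cycles projects. It is built in Section~\ref{s:basic}.

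The theorem has limits. It does not cover non-elementary singular points or ensembles such as the lips \cite{KS}. It concerns weak, not moderate, equivalence. For sparkling fields it controls only singular points and cycles, and by \cite{IKS} the whole phase portrait cannot be controlled there in general.

\section{Definitions and results}\label{s:def}

\subsection{Equivalences}

Let $\Vect$ be the Fr\'echet space of $C^\infty$ vector fields on $S^2$. A $k$-parameter family is a $C^\infty$ family $V=\{v_b\}_{b\in B}$, where $B\subset\R^k$ is an open ball. Families carry the topology of $C^\infty$ convergence on compact sets. A \emph{glocal family} is the germ of a family at a point of its base.

\begin{definition}
Two fields are \emph{cycle equivalent} if an orientation preserving homeomorphism of $S^2$ maps the singular points and closed orbits of one onto those of the other. It must preserve the topological type of each singular point, the direction of each closed orbit, and its stability on each side.

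Two glocal families are \emph{weakly equivalent} (\emph{cycle equivalent}) if there is a germ of a homeomorphism $h$ of their bases such that $v_b$ and $\tilde v_{h(b)}$ are orbitally topologically equivalent (cycle equivalent) for all $b$.
\end{definition}

\subsection{Admissible and sparkling fields}

A singular point is \emph{elementary} if it has a non-zero eigenvalue. It is then hyperbolic, or semi-hyperbolic (one zero eigenvalue), or a weak focus (imaginary eigenvalues). It has \emph{finite order} unless it is a semi-hyperbolic point of infinite multiplicity, a weak focus with all Lyapunov quantities zero, or a formally orbitally linearizable resonant saddle.

Hyperbolic saddles and semi-hyperbolic points are called \emph{vertices}. An \emph{edge} is a regular orbit whose $\alpha$- and $\omega$-limit sets are vertices. A \emph{separatrix} is an orbit bounding a hyperbolic sector. A \emph{connection} is an orbit that is a separatrix at both ends.

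\begin{definition}
A field is \emph{admissible} if
\begin{itemize}
\item[(A1)] its singular points are elementary and have finite order;
\item[(A2)] it has finitely many closed orbits, each of finite multiplicity;
\item[(A3)] it has finitely many edges.
\end{itemize}
A field $v_0$ is \emph{sparkling} if there are fields $v_j\to v_0$ with connections whose lengths tend to infinity.
\end{definition}

\begin{remark}
In a generic family, finiteness of orders and (A2) hold at every field with elementary singular points, by transversality and \cite{IY2}. Condition (A3) is automatic if there are no semi-hyperbolic points, or if their non-zero eigenvalues all have the same sign.
\end{remark}

\begin{example}\label{ex:1}
Let $v_0$ be admissible, with no closed chain of edges and no closed orbit of even multiplicity. Connections of nearby fields cannot enter the absorbing or repelling neighborhoods of cycles, foci and hyperbolic nodes. So they follow directed paths of edges, and $v_0$ is not sparkling.
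\end{example}

\begin{example}
Let $v_0$ be admissible, with no closed orbit of even multiplicity. Let its edges form one simple polycycle through any number of hyperbolic saddles, monodromic from the side of a disc that contains no vertices. As above, a connection of a nearby field follows the polycycle. If it crossed a transversal twice, one of its ends would be trapped inside one turn, where there is no saddle. So $v_0$ is not sparkling.
\end{example}

\begin{example}
A generic field with the polycycle ``tears of the heart'' and winding separatrices \cite{IKS} is admissible and sparkling.
\end{example}

\subsection{Extension triviality and stability}

Fix one of the two equivalences. The first notion below is the analogue, for it, of strong extension triviality from \cite{BI}.

\begin{definition}
The germ of $V$ at $b_0$ has the \emph{SET property} if for every smooth family $\{v_{b,t}\}$, $t\in(\R^m,0)$, with $v_{b,0}=v_b$, there is a germ at $(b_0,0)$ of a homeomorphism $(b,t)\mapsto(h_t(b),t)$ such that $h_0=\mathrm{id}$ and $v_{h_t(b),t}$ is equivalent to $v_b$.

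The germ is \emph{structurally stable} if, for every neighborhood $O$ of $b_0$, each family close enough to $V$ has an equivalent germ at some point of $O$.
\end{definition}

\subsection{Main theorem}

\begin{theorem}[Main theorem]\label{t:main}
For every $k$ there is a residual set of $k$-parameter families $V$ such that the following holds at every $b_0$ for which $v_{b_0}$ is admissible.
\begin{itemize}
\item[(a)] The germ of $V$ at $b_0$ is structurally stable and has the SET property with respect to cycle equivalence.
\item[(b)] If $v_{b_0}$ is not sparkling, the same holds with respect to weak equivalence.
\end{itemize}
The germs in (a) form countably many classes of cycle equivalence. The germs in (b) form countably many classes of weak equivalence.
\end{theorem}

\subsection{Cartesian products}

For an admissible field $v$, let $Z(v)$ be the union of its non-hyperbolic singular points, its non-hyperbolic closed orbits and the closures of its edges. Every edge is a separatrix, since otherwise all neighboring orbits would be edges. It follows from the definition of the large bifurcation support \cite{GI,BI} that it contains $Z(v)$, for any unfolding of $v$. So the next theorem applies whenever that support is disconnected.

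\begin{theorem}\label{t:prod}
The residual set in Theorem~\ref{t:main} can be chosen with the following property. Suppose that $v_{b_0}$ is admissible and $Z(v_{b_0})\subset U_1\sqcup U_2$, where the $U_j$ are open. Then there are affine coordinates $\eps=(\eps_1,\eps_2)$ centered at $b_0$ and cut functions $\varphi_j$ supported in $U_j$ such that the germ of $V$ is cycle equivalent to the split family
$$
w_\eps=v_0+\varphi_1\,(v_{(\eps_1,0)}-v_0)+\varphi_2\,(v_{(0,\eps_2)}-v_0).
$$
If $v_{b_0}$ is not sparkling, the two germs are weakly equivalent. Thus $V$ is then a Cartesian product of bifurcations in the sense of \cite{BI}.
\end{theorem}

\subsection{Stratification of the space of fields}

Both theorems follow from a statement about $\Vect$ itself. Let $\cU\subset\Vect$ be open and let $\cY\subset\Vect$ be a finite-dimensional subspace. The \emph{saturation} of a family $\{v_b\}$, with any number of parameters, is the family $v_b+Y$ over
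$$\hat B=\{(b,Y): Y\in\cY,\ v_b+Y\in\cU\}.$$
A subset of $\cU$ and its preimage in $\hat B$ are denoted by the same letter.

A pair of submanifolds $(S',S)$ satisfies \emph{Verdier's condition} (w) if, locally near each point of $S$,
$$\dist(\xi,T_{p'}S')\le C|p-p'|\quad\text{for } p\in S,\ p'\in S',\ \xi\in T_pS,\ |\xi|=1.$$
Throughout, $k$ is fixed and $q=k+3$.

\begin{theorem}[Stratification theorem]\label{t:strat}
Let $v_0$ be admissible. There are a neighborhood $\cU$ of $v_0$, a space $\cY$, and sets $\cU=\Sigma_0\supset\dots\supset\Sigma_{k+1}$, with strata $S_c=\Sigma_c\setminus\Sigma_{c+1}$, such that the following holds in every saturation.
\begin{itemize}
\item[(S1)] The $\Sigma_c$ are closed. Each $S_c$ is a $C^q$ submanifold of codimension $c$, transversal to the fibers $b=\mathrm{const}$. The pairs $(S_{c'},S_c)$, $c'<c$, satisfy (w). The set $\Sigma_{k+1}$ is covered by finitely many $C^q$ images of manifolds of dimension less than $\dim\hat B-k$.
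\item[(S2)] Fields joined by a path in $S_c$ are cycle equivalent. If $v_0$ is not sparkling, they are orbitally topologically equivalent.
\end{itemize}
If $Z(v_0)\subset U_1\sqcup U_2$, one can also arrange the following.
\begin{itemize}
\item[(S3)] $S_c$ is a disjoint union of relatively open transversal intersections $S^1_{c_1}\cap S^2_{c_2}$, $c_1+c_2=c$, of $C^q$ submanifolds. Whether a field of $\cU$ belongs to $S^j_{c_j}$ depends only on its restriction to $U_j$.
\end{itemize}
\end{theorem}

\section{Proof of the Main theorem modulo the Stratification theorem}

\subsection{Two classical facts}

The \emph{curve lemma} \cite[2.8]{KM} says that a convergent sequence $x_j\to x$ in a Fr\'echet space has a subsequence of the form $\gamma(t_j)$, where $\gamma$ is a $C^\infty$ curve, $t_j\to0$ and $\gamma(0)=x$.

\emph{Verdier's isotopy theorem} (\cite[\S4]{Ve}, see also \cite{Tr}) is used in its local form. Let an open subset of $\R^n$ be partitioned into $C^3$ submanifolds $S_0,\dots,S_k$, with all unions $S_c\cup\dots\cup S_k$ closed and with (w) satisfied. Let $t$ be a $C^3$ map to $\R^m$ that is a submersion on the stratum through $p$. Then near $p$ the partition is homeomorphic over $\R^m$ to the product of $\R^m$ and the partition of the fiber through $p$, by a homeomorphism identical on that fiber. Condition (w) is preserved by $C^2$ changes of coordinates, transversal preimages and transversal intersections.

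\subsection{Transversal families}

Take $\cU$ from Theorem~\ref{t:strat}. A $k$-parameter family is \emph{transversal at $b$} if $v_b\in\cU\setminus\Sigma_{k+1}$ and the slice $Y=0$ is transversal in $\hat B$ to the stratum through $(b,0)$.

\begin{lemma}\label{l:triv}
If $V$ is transversal at $b_0$, its germ has the SET property and is structurally stable, for the equivalence provided by (S2). The class of the germ is locally constant on the set of transversal pairs $(V,b)$ with $v_b\in S_c$.
\end{lemma}

\begin{proof}
Let $\{v_{b,t}\}$ be an extension of $V$. In its saturation, the stratum through $(b_0,0,0)$ is transversal to $\{t=0\}$ by (S1). It meets $\{t=0\}$ along the corresponding stratum of $\hat B$. Hence it is transversal to $\{t=0,Y=0\}$. By (w) and the closedness of the $\Sigma_c$,
\begin{equation}\label{e:open}
\text{the families } \{v_{b,t}\}_b \text{ are transversal at } b \text{ for all } (b,t) \text{ near } (b_0,0).
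\end{equation}
The strata therefore cut a (w)-regular partition on $\{Y=0\}$, and $t$ is a submersion on them. Verdier's theorem gives homeomorphisms $h_t$ such that $v_{h_t(b),t}$ stays in one stratum as $t$ varies. By (S2) this is the SET property.

Let $V_j\to V$. By the curve lemma, a subsequence consists of slices $t=t_j$ of one extension. So the germ of $V_j$ at $h_{t_j}(b_0)$ is equivalent to that of $V$ at $b_0$. This proves stability.

Suppose also that $b_j\to b_0$, and that the fields of $V_j$ at $b_j$ and of $V$ at $b_0$ lie in $S_c$. The germ of $V_j$ at $b_j$ is equivalent to the germ of $V$ at the point $h_{t_j}^{-1}(b_j)\in S_c$, which tends to $b_0$. Verdier's theorem, applied to a local retraction of $B$ onto $S_c$, shows that the germs of $V$ at nearby points of $S_c$ are equivalent.
\end{proof}

\begin{lemma}\label{l:res}
The families that are transversal at every $b$ with $v_b\in\cU$ form a residual set.
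\end{lemma}

\begin{proof}
Apply Sard's theorem to the projections of the strata to $\cY$; this is allowed since $q>k$. The projection of $\Sigma_{k+1}$ has measure zero. So $\{v_b+Y\}$ has the required property for almost every $Y$, and the set is dense.

By \eqref{e:open} and the curve lemma, transversality is an open condition on the pair $(V,b)$. Write $\cU$ as a countable union of closed sets $F_i$, and $B$ as a countable union of compact sets $B_j$. The families that are not transversal at some $b\in B_j$ with $v_b\in F_i$ form a closed set. So our set is a $G_\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The space $\Vect$ is separable and metrizable. Cover the admissible fields by countably many neighborhoods $\cU$ from Theorem~\ref{t:strat}. Cover the admissible non-sparkling fields by countably many such neighborhoods with non-sparkling centers. Intersect the residual sets of Lemma~\ref{l:res}. Lemma~\ref{l:triv} gives (a) and (b). It also gives countability, since a locally constant function on a separable metric space takes countably many values. \qed

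\section{Cartesian products}

\begin{proof}[Proof of Theorem~\ref{t:prod}]
Consider all pairs of disjoint sets $U_1',U_2'$ that are finite unions of discs from a countable base of $S^2$. For each pair, repeat the previous construction for the admissible fields with $Z(v)\subset U_1'\sqcup U_2'$, using stratifications that satisfy (S3). Intersect all the resulting residual sets.

Given $V$, $b_0$, $U_1$, $U_2$, choose such a pair with $\overline{U_j'}\subset U_j$ and $Z(v_{b_0})\subset U_1'\sqcup U_2'$. Choose $\varphi_j$ supported in $U_j$ and equal to $1$ on $U'_j$. Then $V$ is transversal at $b_0$ to a stratum $S^1\cap S^2$. Let $g_j(b,Y)=0$ be regular local equations of $S^j$, and let $L_j=\partial_bg_j(b_0,0)$. The map $(L_1,L_2)$ is onto, so $\ker L_1$ has a complement contained in $\ker L_2$. Let $\eps_1$ be a coordinate on this complement and $\eps_2$ a coordinate on $\ker L_1$. For $s\in[0,1]$ put
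$$
v^s_\eps=v_0+\varphi_1(v_{(\eps_1,s\eps_2)}-v_0)+\varphi_2(v_{(s\eps_1,\eps_2)}-v_0)+s(1-\varphi_1-\varphi_2)(v_\eps-v_0).
$$
Then $v^1_\eps=v_\eps$, $v^0_\eps=w_\eps$, and $v^s_0=v_0$. By (S3), the stratum is given in the saturation of $\{v^s_\eps\}_\eps$ by
$$g_1(\eps_1,s\eps_2,Y)=0,\qquad g_2(s\eps_1,\eps_2,Y)=0.$$
The derivative of these equations in $\eps$ at the origin is $(L_1,L_2)$ for every $s$. So all the families are transversal at $0$. By the last assertion of Lemma~\ref{l:triv}, their germs are equivalent.
\end{proof}

\section{Sets defined by interpolation data}\label{s:basic}

\subsection{Definable sets}

``Definable'' means definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. We use the following facts from \cite{DM}. Finitely many definable sets admit a common finite decomposition into $C^q$ cells. The frontier $\bar D\setminus D$ of a definable set has smaller dimension than $D$. A cell is locally closed, and is the zero set of a definable $C^q$ submersion on an open set.

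We also use Loi's theorem \cite{Loi}. Let $s$ be a continuous definable function on a definable set. Then this set has a finite partition into definable $C^q$ manifolds, compatible with any finite list of definable subsets, such that $s$ is $C^q$ of constant rank on each of them and \emph{Thom's condition} holds. The condition says: if $x_j\in T'$ tend to $x\in T$, then every limit of the spaces $\ker d(s|_{T'})(x_j)$ contains $\ker d(s|_T)(x)$. It is preserved by pullback under a submersion.

\subsection{Basic sets}

A function $\Phi_v(x)$, $v\in\cU$, is \emph{$C^r$-regular} if $\Phi_{v_b}(x)$ is $C^r$ in $(b,x)$ for every smooth family in $\cU$. By the curve lemma, such a function is continuous in $(v,x)$, and so are its first derivatives in $x$ and along $\cY$.

Our \emph{data} are a vector $a(v)\in\R^d$ and finitely many functions $f_{e,v}$ on open intervals $I_e$. The indices $e$ are called colors. A \emph{scheme} consists of a level $\ell\ge1$ and $n$ variables $z=(z_1,\dots,z_n)$, called nodes. Its size is $\ell n$. A node either has a color $e$ and ranges over $I_e$, or is colorless and ranges over $\R$.

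Let $H_e$ be the Hermite interpolation polynomial of $f_{e,v}$ at the nodes of color $e$, each taken $\ell$ times. Put
$$J(v,z)=\bigl(z,\,a(v),\,(H_e)_e\bigr)\in\R^n\times\cP ,$$
where $\cP$ is the space of all coefficients. The polynomial $H_e$ is as smooth in the nodes as divided differences are, also when nodes collide. We need two properties of $J$.

First, $J$ is a polynomial function of the map $J$ of any scheme with more nodes or a higher level: take the remainder modulo $\omega_z^\ell$, where $\omega_z(x)=\prod(x-z_i)$ over the nodes of the given color.

Second, $\partial_zJ$ is a polynomial function of the map $J$ of level $\ell+1$. Indeed, $f_e$ differs from its interpolant of level $\ell+1$ by $\omega_z^{\ell+1}\psi$ for some function $\psi$. The interpolant of this difference of level $\ell$ at nodes $z'$ is $O(|z'-z|^2)$, because
$$\omega_z^{\ell+1}\equiv O(|z'-z|^2) \pmod{\omega_{z'}^{\ell}}.$$

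The data are \emph{full up to size $N$} if they are $C^{2N+q}$-regular and $(Y,z)\mapsto J(v+Y,z)$ is a submersion at $Y=0$, for all $v\in\cU$ and all schemes of size at most $N$.

\begin{definition}
A \emph{basic set} is a set $A=J^{-1}(D)$ with $D$ definable, taken together with this description. Its \emph{codimension} is $c(A)=\dim\cP-\dim D$. It is a \emph{piece} if $D$ is a cell. It is \emph{confined} if the nodes of all its points lie in one compact subset of their domain.
\end{definition}

From now on the data are full, and we work in an arbitrary saturation, with $\beta=\dim\hat B$. Let $\Pi$ be the projection $(v,z)\mapsto v$. Since $J$ is a submersion, a non-empty piece is a $C^q$ manifold of dimension $\beta-c(A)$, and $J^{-1}(\bar D)$ is the closure of $A$. The frontier of a piece is a closed basic set of larger codimension. On a closed confined basic set, $\Pi$ is proper. The fiber product $A\times_\Pi A'$ of basic sets is basic, by the first property of $J$.

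\begin{proposition}\label{p:abs}
Let finitely many definable sets $D_i$ and $D^*_i$ be given, each attached to a scheme, the $D_i^*$ having codimension greater than $k$. There is an $N$, depending only on these sets and on $k$, with the following property.

Suppose that the data are full up to size $N$ and that the basic sets $A_i$, $A_i^*$ are confined. Suppose that the fibers of the $A_i$ over fields outside $\bigcup\Pi(A_i^*)$ contain no arcs. Then there are sets $\Sigma_c$, defined in terms of the data, that satisfy (S1) and such that each $A_i$ is a finite covering over each $S_c$.
\end{proposition}

The proof consists of finitely many operations on definable sets, and none of them depends on the data. We let $N$ be the largest size of a scheme that occurs.

\subsection{Sheets}

On a piece, $\ker d\Pi=\{\zeta\in\R^n:\partial_zJ\,\zeta\in TD\}$. By the second property of $J$, this space is a definable function of the map $J$ of the next level. A piece is \emph{uniform} if, for each $i=0,\dots,n$, the dimension of
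$$\{\zeta\in\ker d\Pi:\ \zeta_1=\dots=\zeta_i=0\}$$
is constant on the cell that describes it. A uniform piece with zero kernel is a \emph{sheet}. On a sheet, $\Pi$ is an immersion.

\begin{lemma}\label{l:sheets}
Every basic set $A$ is a finite disjoint union of pieces, each of which is uniform or has codimension greater than $k$. If $A$ is closed and confined, then $\Pi(A)$ is covered by the projections of those pieces that are sheets or have codimension greater than $k$.
\end{lemma}

\begin{proof}
Decompose $D$ into cells. For a cell of codimension at most $k$, pass to the next level and decompose its preimage into cells on which the dimensions above are constant. The cells of top dimension are open in this preimage, so they give uniform pieces. The others have larger codimension, and we repeat the procedure for them. It terminates.

Now take the lexicographically smallest point of a non-empty compact fiber of $A$. Suppose that it lies in a uniform piece with non-zero kernel. The fiber of this piece is a manifold of positive dimension. Let $i$ be the first index at which the dimensions above drop. On this manifold $z_1,\dots,z_{i-1}$ are locally constant and $dz_i\ne0$. So there is a smaller point, a contradiction.
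\end{proof}

A closed confined basic set has \emph{order $c$} if it contains no non-empty sheet of codimension less than $c$. By dimension, this is so whenever $c(A)\ge c$.

\subsection{Proof of Proposition~\ref{p:abs}}

We construct finite lists $\cA_c$ of closed confined basic sets of order $c$, and put $\Sigma_c=\bigcup_{A\in\cA_c}\Pi(A)$. These sets are closed. Every list contains the closures of the $A_i^*$. The list $\cA_0$ also contains $\cU$, with no nodes.

Suppose that $\cA_c$ is given, $c\le k$. Decompose its members by Lemma~\ref{l:sheets}, and let $M_1,M_2,\dots$ be the resulting sheets of codimension exactly $c$. We put three kinds of sets into $\cA_{c+1}$.

\begin{itemize}
\item[(i)] The closures of the pieces of codimension greater than $c$ in these decompositions, and the frontiers of the $M_i$.

\item[(ii)] Decompose by Lemma~\ref{l:sheets} each product $A\times_\Pi M_i$, where $A$ is one of the $A_j$ or one of the $M_j$. Take the closures of the pieces of codimension greater than $c$, and the frontiers of the pieces of codimension $c$.

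\item[(iii)] The closures of the following sets $C$, if $c\ge1$. Let $M=J^{-1}(D)$ be one of the $M_i$, with $n$ nodes. Let $M'$ be one of the sheets chosen at a step $c'<c$. Let $G=0$ be definable regular equations of $D$ on an open set; there are $n+c$ of them. For each way of splitting them as $G=(G',G'')$, with $n$ and $c$ components, consider the basic set
\begin{multline*}
W=\{(v,z,z',s,\omega):\ (v,z')\in M',\ \ G'(J(v,z))=0,\\ G''(J(v,z))=s\omega,\ \ s>0,\ \ |\omega|=1\}.
\end{multline*}
Here $s$ and $\omega\in\R^c$ are colorless. Apply Loi's theorem to the function $s$ on the closure of the definable set describing $W$, and pull the partition back. We take it compatible with $W$ and with
$$W_0=\bar W\cap\{s=0\}\cap\{(v,z)\in M\}.$$
Let $C\subset W_0$ consist of the points where $\Pi$, restricted to the manifold of the partition through the point, has rank less than $\beta-c$. This condition involves only a codimension and the dimension of a kernel. So $C$ is basic, and it is confined.
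\end{itemize}

All these sets project into $\Sigma_c$. Those in (i) and (ii) have codimension greater than $c$.

\begin{claim}
$\bar C$ has order $c+1$.
\end{claim}

\begin{proof}
On $W_0$ we have $s=0$, so Thom's condition says that limits of tangent spaces contain the tangent space at the limit point. Hence the points of rank $\beta-c$ form an open subset of $W_0$. Thus every point of $\bar C\setminus C$ lies over the frontier of $M$.

Let $\bar C$ contain a non-empty sheet of codimension at most $c$. Its dimension is at least $\beta-c$, and $\Pi$ immerses it. Some open part of it either lies over the frontier of $M$, or lies in $C$ and in one manifold of the partition. The first case is impossible, since the frontier has dimension less than $\beta-c$. In the second case the rank on that manifold is at least $\beta-c$, contrary to the definition of $C$.
\end{proof}

\begin{claim}\label{c:cover}
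$S_c$ is a $C^q$ submanifold of codimension $c$, and each $A_j$ is a finite covering over it.
\end{claim}

\begin{proof}
Work over the complement of $\Sigma_{c+1}$. By Lemma~\ref{l:sheets} and (i), $S_c$ is the union of the images of the $M_i$, and these are properly immersed.

Consider a piece from (ii) that has points over this complement. Its codimension is at most $c$, so it is uniform. Its kernel is zero, since otherwise a fiber of $A$ or of $M_i$ would contain an arc. So it is immersed in $M_i$, and its codimension is exactly $c$. Its frontier has been removed. Hence its projection to $M_i$ is a proper local diffeomorphism, and $A\times_\Pi M_i\to M_i$ is a finite covering.

For $A=M_j$ this shows that any two local branches of $S_c$ through a point coincide. So $S_c$ is a submanifold, and the maps $M_i\to S_c$ are local diffeomorphisms. For $A=A_j$ it now gives the second assertion.
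\end{proof}

\begin{claim}
$S_c$ is transversal to the fibers $b=\mathrm{const}$, and $(S_{c'},S_c)$ satisfies (w) for $c'<c$.
\end{claim}

\begin{proof}
We may assume that $c\ge1$. Let $p\in S_c$, and lift it to a point $(p,z)$ of one of the sheets $M$. Since the kernel is zero, $\partial_z(G\circ J)$ has rank $n$. Choose a splitting for which $\partial_z(G'\circ J)$ is invertible. Solve $G'\circ J=0$ as $z=\xi(p')$ for $p'$ near $p$, and put
$$g(p')=G''\bigl(J(p',\xi(p'))\bigr).$$
By fullness, $g$ is a submersion already in the variable $Y$. By Claim~\ref{c:cover}, $S_c=\{g=0\}$ near $p$. This proves the first assertion.

Complete $g$ to $C^q$ coordinates $(u,g)$. For (w) it suffices to prove that
\begin{equation}\label{e:w}
\dist(\partial/\partial u_i,\ T_{p'}S_{c'})=O(|g(p')|),\qquad p'\in S_{c'},\ p'\to p .
\end{equation}
Suppose that the ratio of the two sides tends to infinity along $p_j\to p$. Passing to a subsequence, lift the $p_j$ to points $(p_j,z'_j)$ of one sheet $M'$, and write $g(p_j)=s_j\omega_j$ with $|\omega_j|=1$. Since $M'$ is confined, we may assume that the points
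$$x_j=(p_j,\xi(p_j),z'_j,s_j,\omega_j)\in W$$
converge to some $x\in W_0$. We may also assume that they lie in one manifold $T'$ of the partition, and that the spaces $E_j=\ker d(s|_{T'})(x_j)$ converge to a space $E$.

As $p\notin\Sigma_{c+1}$, we have $x\notin C$. So the tangent space at $x$ to its manifold projects onto $T_pS_c$. By Thom's condition, $E$ contains this tangent space. Hence there are bounded vectors $\eta_j\in E_j$ with $du(d\Pi\,\eta_j)=\partial/\partial u_i$.

Near $x_j$ the manifold $T'$ projects into $S_{c'}$, and $g\circ\Pi=s\omega$ on it. Since $ds(\eta_j)=0$,
$$d\Pi\,\eta_j\in T_{p_j}S_{c'},\qquad dg(d\Pi\,\eta_j)=s_j\,d\omega(\eta_j)=O(s_j).$$
This gives \eqref{e:w} along the sequence, a contradiction.
\end{proof}

Finally, the members of $\cA_{k+1}$ have order $k+1$. By Lemma~\ref{l:sheets}, $\Sigma_{k+1}$ is covered by projections of finitely many pieces of codimension greater than $k$. Proposition~\ref{p:abs} is proved. \qed

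\section{Local models}

The normal forms below are those of \cite{IY1,Ta}, up to the choice of coefficients. We need them to be functions of the field, the same for every family that contains it. So we go through their construction.

Let $P$ denote a monic polynomial of degree $m$, and $Q$ a polynomial of degree less than $m$. The models are
\begin{itemize}
\item[(M1)] $\dot x=x$, $\dot y=-\lambda y$, for a non-resonant saddle;
\item[(M2)] $\dot x=xQ(u)$, $\dot y=y\,(P(u)/u-iQ(u))/j$, where $u=x^iy^j$ and $P(0)=0$, for a saddle with ratio $i/j$; here $\dot u=P(u)$;
\item[(M3)] $\dot x=P(x)$, $\dot y=-Q(x)y$, for a semi-hyperbolic point.
\end{itemize}

\begin{proposition}\label{p:model}
Let $v_0$ be admissible. To each vertex, weak focus and non-hyperbolic closed orbit of $v_0$ one can assign a degree $m$ so that the following holds for every $r$ and for all $v$ in a neighborhood of $v_0$.
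\begin{itemize}
\item Near a vertex, a $C^r$-regular chart takes $v$ to a non-vanishing multiple of a model with $C^r$-regular coefficients.
\item Near a closed orbit (a weak focus), the closed orbits of $v$ correspond continuously and bijectively to the real (the positive) roots of a polynomial $P$ with $C^r$-regular coefficients.
\end{itemize}
At $v_0$ we have $P(x)=x^m$ and $Q(0)\neq0$. All these objects depend only on the restriction of $v$ to a prescribed small neighborhood of the point or orbit. Perturbations supported there produce all first variations of the free coefficients at $v_0$.
\end{proposition}

\subsection{Division}

\begin{lemma}\label{l:div}
Let $G_v(x)$ be $C^R$-regular, and let $G_{v_0}$ have a zero of multiplicity $m$ at $0$. If $R$ is large in terms of $m$ and $r>2m$, then near $(v_0,0)$
$$G=PU,\qquad 1/U=Q+PE,$$
where $P,Q,U,E$ are $C^r$-regular and $P=x^m$ at $v_0$. The first variations of $(P,Q)$ at $v_0$ correspond by a linear isomorphism to those of the $(2m-1)$-jet of $G$ at $0$.
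\end{lemma}

\begin{proof}
By Mather's division theorem \cite{Ma}, a smooth function $f$ supported in a fixed interval can be written as $f=PE_f+\rho_f$ for all monic $P$ of degree $m$. Here $\rho_f$ is a polynomial in $x$ of degree less than $m$. Both $E_f$ and $\rho_f$ are smooth in $x$ and in the coefficients of $P$, and depend linearly and continuously on $f$. By continuity these operators extend to finitely smooth $f$, with a finite loss of derivatives.

Cut $G$ off and solve $\rho_G=0$ for $P$ by the implicit function theorem. At $v_0$ the Jacobian is triangular with non-zero diagonal. This gives $P$ and $U$. Then cut off $1/U$ and divide it by $P$.

Varying the identity $G(Q+PE)=P$ at $v_0$ gives
$$\dot G\equiv U\dot P-x^mU^2(\dot Q+E\dot P)\pmod{x^{2m}}.$$
The right side is an injective linear function of $(\dot P,\dot Q)$, and both spaces have dimension $2m$.
\end{proof}

\subsection{Closed orbits and weak foci}

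For a closed orbit, let $G$ be the displacement function on a transversal. Perturbations in a flow box vary its jets freely.

For a weak focus we use the Lyapunov--Schmidt reduction, as in \cite{GL}. In polar coordinates centered at the singular point of $v$, the orbits satisfy $d\rho/d\phi=F_v(\rho,\phi)$, with $F_v(-\rho,\phi+\pi)=-F_v(\rho,\phi)$. For small $\sigma$, the implicit function theorem gives a unique small constant $\kappa$ and a unique small periodic function $\rho$ with mean $\sigma$ such that $\rho'=F_v(\rho,\phi)-\kappa$. By uniqueness $\kappa$ is odd in $\sigma$, so $\kappa=\sigma G(\sigma^2)$. Extend $G$ to negative arguments by its Taylor polynomial of degree $R$. The closed orbits correspond to the positive zeros of $G$.

Start from coordinates in which $v_0$ is rotationally symmetric up to a high order. Then $G(\rho^2)$ agrees with $\dot\rho/(\rho\dot\phi)$ up to a high order. So $G_{v_0}$ has a zero of finite multiplicity, and the perturbations $\theta(\rho^2)\rho\,\partial_\rho$, with $\theta$ a polynomial, vary its jets freely. In both cases we apply Lemma~\ref{l:div} and keep only $P$.

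\subsection{Semi-hyperbolic points}

Reversing time if necessary, let the linear part of $v_0$ be $X_0=-\mu_0y\,\partial_y$, $\mu_0>0$. Replace $v$ by $X_0+\chi\,(v-X_0)$, where $\chi$ is a fixed cut function with small support. This field is as $C^1$-close to $X_0$ as we wish. It therefore has a unique bounded invariant graph $y=\gamma(x)$ and a unique strong stable foliation. Both have any prescribed finite smoothness, jointly in the point and in parameters \cite{CLL}. By uniqueness they are regular functions of $v$.

Take the abscissa of the foot of a leaf as a new $x$, and the height above the foot as a new $y$. Then $\dot x=g(x)$, $\dot y=-\mu(x,y)y$, where $g'$ and $\mu-\mu_0$ are small. Multiply $y$ by
$$\exp\Bigl(-\int_0^\infty\bigl[\mu(x(t),y(t))-\mu(x(t),0)\bigr]dt\Bigr).$$
The integral converges with the prescribed number of derivatives. Indeed, those of $y(t)$ are $O(e^{-\mu_0t/2})$, while those of $x(t)$ grow at an arbitrarily small exponential rate. Now $\dot y=-\mu(x,0)y$.

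Apply Lemma~\ref{l:div} to $G=g/\mu(\cdot,0)$ and multiply $y$ by $\exp\int_0^xE$. The field becomes $\mu(x,0)U(x)$ times (M3).

To vary the coefficients, start from coordinates in which $v_0$ equals $g_0(x)\partial_x-\mu_1(x)y\,\partial_y$ up to a high order. Add $t\,\theta(x)\partial_x$, with $\theta$ a polynomial. The Taylor series in $(x,y,t)$ of the graph and of the foliation are determined formally. Hence $G=(g_0+t\theta)/\mu_1$ up to a high order, and the jets of $G$ vary freely.

\subsection{Saddles}

Let $\lambda_0$ be the ratio of the saddle of $v_0$. Make the invariant manifolds the axes and divide by a positive function. We get $\dot x=x$, $\dot y=-\Lambda(x,y)y$. Fix a large $K$. Remove successively from $\Lambda$ the monomials $x^{k_1}y^{k_2}$ of degree less than $2K$ with $k_1\ne\lambda_0k_2$, by substitutions $y\mapsto y(1+\mathrm{const}\cdot x^{k_1}y^{k_2})$. All this is $C^\infty$-regular near $v_0$, and gives
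$$\Lambda=\Lambda^0(u)+x^K\Lambda_1+y^K\Lambda_2 .$$
Here $\Lambda^0$ is a polynomial with constant term $\lambda$. It equals $\lambda$ in the non-resonant case.

We remove the remainder by the homotopy method. With a fixed cut function $\chi$ of small support, put
$$R_1=\chi x^K\Lambda_1,\quad R_2=\chi y^K\Lambda_2,\quad \Lambda^\tau=\lambda+\chi(\Lambda^0-\lambda)+\tau(R_1+R_2).$$
Let $\phi^t$ be the flow of $X^\tau=x\partial_x-\Lambda^\tau y\partial_y$. Set $\kappa=y\,\partial_y\Lambda^\tau$ and $w(t)=\exp\int_0^t\kappa\circ\phi^{t'}dt'$. The function
$$\zeta=\int_0^\infty w\,R_2\circ\phi^t\,dt-\int_{-\infty}^0w\,R_1\circ\phi^t\,dt$$
solves $X^\tau\zeta+\kappa\zeta=-R_1-R_2$. This equation says that $\partial_\tau+y\zeta\,\partial_y$ commutes with $X^\tau$. So the flow of this field conjugates $X^0$ to $X^1$.

We check the smoothness of $\zeta$. If the support of $\chi$ is small, then $\Lambda^\tau\ge\lambda_0/2$, and the Lipschitz constant of $X^\tau$ is bounded in terms of $\lambda_0$. So the derivatives of $\phi^t$ and $w$ up to order $r$, in the point and in parameters, are $O(e^{C|t|})$ with $C=C(r,\lambda_0)$. On the respective half-orbits, the derivatives of $R_2$ and $R_1$ are $O(e^{-(K-r)\lambda_0t/2})$ and $O(e^{-(K-r)|t|})$. Hence $\zeta$ is $C^r$-regular for large $K$.

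In the non-resonant case we have reached (M1). In the resonant case $\dot u=G(u)$, where $G=u(i-j\Lambda^0(u))$. The multiplicity $m$ of its zero at $v_0$ is a formal invariant, and it is finite by (A1). Apply Lemma~\ref{l:div}. Since $G(0)=0$, we have $P(0)=0$. Multiply $x$ by $\exp(-\int_0^uE)$ and $y$ by $\exp(\frac ij\int_0^uE)$. This preserves $u$, and the field becomes $U$ times (M2).

To vary the coefficients, start from coordinates in which the first steps leave $v_0$ unchanged, and add $t\,\theta(u)$ to $\Lambda$. This varies $\lambda$ freely. In the resonant case it gives all variations of the jet of $G$ that vanish at $0$. By the formula in the proof of Lemma~\ref{l:div}, these correspond to all $(\dot P,\dot Q)$ with $\dot P(0)=0$. Proposition~\ref{p:model} is proved. \qed

\section{Proof of the Stratification theorem}

\subsection{Where cycles and connections lie}

Let $\Gamma$ be the union of the closures of the edges of $v_0$. By (A3) it is a finite graph.

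A Hausdorff limit of closed orbits of fields $v_j\to v_0$ is a singular point, a closed orbit, or a union of singular points and orbits joining them \cite[Ch.~2]{Ro}. In the first case the point is a weak focus, since the models have no closed orbits. In the last case the limit lies in $\Gamma$, since foci and hyperbolic nodes have absorbing or repelling discs. So a closed orbit of a field near $v_0$ lies near a closed orbit of $v_0$, near a weak focus, or near $\Gamma$. Near $\Gamma$ it follows a cyclic word of edges. No edge is repeated, since a closed orbit on $S^2$ crosses a transversal arc at most once.

Suppose that $v_0$ is not sparkling. The connections of fields $v_j\to v_0$, parametrized by arc length, subconverge to a path of finite length between vertices. At regular points this path follows the flow. It cannot enter the discs just mentioned, so it is a chain of edges. Thus every connection of a field near $v_0$ follows a word of at most $L$ edges, where $L$ depends only on $v_0$. The word is non-empty. Indeed, in (M3) an orbit joining two singular points reaches one of them through a parabolic sector, or that point is a node.

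\subsection{The data}

Apply Proposition~\ref{p:model} to all the vertices, weak foci and closed orbits in $Z(v_0)$. Let $a(v)$ be the vector of all free coefficients. The colors are the edges.

The models are defined on the whole plane. Each end of an edge is an arc of an orbit of the model at $v_0$. Continued along the model, this orbit crosses one of the lines $x=\pm1$, $y=\pm1$ transversally. The holonomy of the model carries the coordinate on this line to a small transversal inside the chart. Let $f_{e,v}$ be the transition map along $e$ in these coordinates. It is $C^r$-regular on an interval $I_e$ around the point $z_e$ that corresponds to $e$.

An orbit passes a vertex from a point $(x_0,y_0)$ of an incoming line to a point $(x_1,y_1)$ of an outgoing line exactly under the following conditions.
\begin{itemize}
\item[(M1)] The points lie in one open quadrant, and $|y_1|=|x_0|^\lambda$.
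\item[(M2)] The points lie in one open quadrant. Either $u_0=u_1$ is a root of $P$, or $P\ne0$ between $u_0$ and $u_1$ and $\int_{u_0}^{u_1}Q/P=-\ln|x_0|$.
\item[(M3)] $P\ne0$ between $x_0$ and $x_1$, the motion is directed from $x_0$ to $x_1$, and $y_1=y_0\exp(-\int_{x_0}^{x_1}Q/P)$.
\end{itemize}
By partial fractions, these conditions are definable in the points and in $a$.

The condition that a point of a line lies on a local separatrix is semialgebraic. For a saddle it says that the point is on an axis. Consider (M3) with contracting $y$; the other case is symmetric. A stable separatrix meets $y=\pm1$ at a root of $P$ that does not attract from both sides. An unstable separatrix meets $x=\pm1$ at $y=0$, provided that $P$ has a real root and the motion there is directed outwards.

\subsection{The basic sets}

We take as the sets $A_i$ the following.
\begin{itemize}
\item The real roots of $P$ for each semi-hyperbolic point and each non-hyperbolic closed orbit, and the positive roots for each weak focus. These use one colorless node.
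\item For each cyclic word $e_1\dots e_n$ of distinct edges, the tuples of nodes $z_i\in I_{e_i}$ such that $f_{e_i}(z_i)$ passes to $z_{i+1}$, cyclically.
\item If $v_0$ is not sparkling, the analogous tuples for each word of length at most $L$, with $z_1$ on an unstable and $f_{e_n}(z_n)$ on a stable local separatrix.
\end{itemize}
They are basic, since $f_e=H_e$ at the nodes.

For each cyclic word, let $A^*$ be the set of closed orbits of multiplicity at least $k+2$. We describe it at level $k+2$ by three requirements. The passage conditions hold. All passages and all $H_{e_i}$ are local diffeomorphisms at the relevant points. Their composition is the identity up to order $k+1$.

To estimate its codimension, fix $a$, $z_1$ and $H_{e_2},\dots,H_{e_n}$. Going backwards, we get finitely many choices for $z_n,\dots,z_2$, because discrete definable sets are finite. Each choice determines all $k+2$ coefficients of $H_{e_1}$. So the definable set has dimension at most $\dim\cP+1-(k+2)$, and $c(A^*)\ge k+1$.

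If a fiber for a cyclic word contains an arc, the return map is the identity on an interval. The field then lies in $\Pi(A^*)$. The fibers of the other sets $A_i$ are finite.

\subsection{Choice of neighborhoods}

The order of choices matters. The definable sets above depend only on $k$, on $L$, on the graph, on the models, and on finitely many choices of lines and signs. They do not depend on $r$. We first choose $N$ by Proposition~\ref{p:abs}, for all these choices at once. Then we take $r\ge2N+q$ and construct the charts.

Perturbations near the points and closed orbits produce all variations of $a$. Perturbations in a flow box in the middle of an edge $e$ produce all variations of the $N$-jet of $f_e$ at $z_e$, and change no other data. Choose a finite-dimensional space $\cY$ that realizes all these variations. When all nodes of color $e$ equal $z_e$, the polynomial $H_e$ is a Taylor polynomial. So $J$ is a submersion at such points for $v=v_0$, whatever the colorless nodes are. After shrinking the $I_e$ and $\cU$, the data are full up to size $N$.

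Shrink the $I_e$ further, so that the corresponding closed transversals miss the closed orbits of $v_0$ and meet $\Gamma$ only at the points $z_e$. By the first subsection, the nodes of closed orbits and connections then tend to the $z_e$ as $v\to v_0$. After shrinking $\cU$ again, all our basic sets are confined. They describe all the singular points and closed orbits of $v\in\cU$, except the continuations of hyperbolic ones of $v_0$. In the non-sparkling case they also describe all the connections.

Proposition~\ref{p:abs} now gives the sets $\Sigma_c$, property (S1), and the covering property.

\subsection{Proof of (S2)}

Let $v_s$ be a path in $S_c$. It suffices to compare $v_s$ with a fixed $v_{s_0}$ for $s$ near $s_0$.

\emph{Part 1: singular points and cycles.} By the covering property, the singular points and closed orbits of $v_s$ are finite in number, move continuously, and do not merge. So they move by an isotopy of the sphere.

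The type of a singular point of (M3) is determined by the signs of $P$ on the two sides of the root. The stability of a focus or of a side of a closed orbit is determined by the sign of the displacement next to it. No new zeros appear, so all these signs are locally constant. Hence the fields are cycle equivalent.

\emph{Part 2: the whole phase portrait.} Let $v_0$ be non-sparkling. Then the connections also move continuously, and none appears or disappears.

We use Fedorov's theorem (\cite{Fe}; see \cite[\S3]{GI}). Consider a field with finitely many cycles and finitely many singular points, all satisfying a {\L}ojasiewicz inequality. Choose a transversal loop around each attracting or repelling singular point, each side of a cycle, and each monodromic side of a polycycle. The \emph{LMF graph} consists of the singular points, the cycles, these loops, and the separatrices truncated at the loops. It also has one orbit in each elliptic sector, but our fields have none. The theorem says that fields with isotopic labeled LMF graphs are orbitally topologically equivalent.

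The local separatrices of $v_s$ move continuously, as the models show. A monodromic side of a polycycle is a cyclic sequence of connections and hyperbolic sectors. So the monodromic sides of $v_s$ are exactly the continuations of those of $v_{s_0}$.

The loops chosen for $v_{s_0}$ remain transversal. By Part~1, the region between a loop and the continued point, cycle or polycycle contains no singular points and no closed orbits. By the Poincar\'e--Bendixson theorem, all orbits in it tend to that object in forward or in backward time. So the same loops serve for $v_s$.

Each separatrix of $v_{s_0}$ is a connection, or crosses a loop, or enters the interior of the parabolic sector of a saddle-node. In the first case it persists by the covering property. The other two conditions are open. So the LMF graph moves by an isotopy, and (S2) follows.

\subsection{Proof of (S3)}

Let $Z(v_0)\subset U_1\sqcup U_2$. Each word lies in one $U_j$. We can choose the charts and flow boxes so that the data split into two groups, the $j$-th depending only on $v|_{U_j}$. Likewise $\cY=\cY_1\oplus\cY_2$, with $\cY_j$ supported in $U_j$. Apply Proposition~\ref{p:abs} to each group, obtaining sets $\Sigma^j_c$ and strata $S^j_c$. Put
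$$\Sigma_c=\bigcup_{c_1+c_2=c}\Sigma^1_{c_1}\cap\Sigma^2_{c_2}.$$
The strata $S^1_{c_1}$ are transversal to the directions of $\cY_1$ and contain those of $\cY_2$, and symmetrically for $S^2_{c_2}$. So the two stratifications are transversal, and their intersection satisfies (S1) and (S3). All the sets $A_i$ are coverings over its strata, so (S2) holds as before. Theorem~\ref{t:strat} is proved, and with it Theorems~\ref{t:main} and~\ref{t:prod}. \qed

\end{document}
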